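\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=0.9in, includefoot]{geometry}

\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cL{\mathcal{L}}
\def\sL{{\sf L}}
\def\sR{{\sf R}}
\def\sT{{\sf T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Shrinking Point Unfolding\\
for Piecewise-Linear, Continuous Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The resonance tongues of a piecewise-linear, continuous map pinch to zero width at shrinking points. Simpson and Meiss unfolded these points for maps of any dimension. We give a short, self-contained proof of their theorem, for both terminating and non-terminating shrinking points. The periodic solutions involved are obtained from one of them by adding multiples of two fixed vectors. Computing the same solution in two ways then gives an exact identity from which the required signs can be read off. We also show by example that a genericity condition, left implicit in the original statement, cannot be removed.
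\end{abstract}

\section{Introduction}
\label{sec:INTRO}

When a fixed point of a piecewise-smooth, continuous map meets a {\em switching manifold}, the nearby dynamics are governed to leading order by a map with two affine pieces \cite{NuYo92,DiBu08}. The resonance tongues of such maps often look like chains of lenses. Neighboring lenses touch at {\em shrinking points}, first seen in a circle map by Yang and Hao \cite{YaHa87}.

Simpson and Meiss \cite{SiMe09} unfolded shrinking points in $N$ dimensions. They showed that a non-terminating shrinking point is the common corner of two regions, bounded by four curves of border-collision folds that are quadratically tangent in pairs. At a terminating shrinking point only one region is present. Their proof builds on seven lemmas about border-collision matrices, symbol sequences and an invariant polygon. It then expands several functions along the coordinate axes and finds the signs of the coefficients by contradiction. Two of the lemmas were later shortened by means of a determinant formula \cite{Si10,SiMe10}, and \cite{SiMe10} extends the non-terminating case to nonlinear maps. Simpson \cite{Si17} obtained further identities at a shrinking point, and quotes the unfolding itself from the earlier work. More recently he showed that border collisions of rotational solutions that preserve the rotation number must be folds \cite{Si24}.

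Our proof of the unfolding (Thm.~\ref{th:shrink}) uses only elementary linear algebra and the implicit function theorem. It rests on three observations.
\begin{itemize}
\item If a whole periodic solution is treated as one vector, then changing a symbol adds a multiple of a fixed vector to it. Only two symbols ever change, so there are two such vectors, $U$ and $V$.
\item The main periodic solution can be written using $U$ alone, or using $V$ alone. Comparing the two expressions gives an exact formula for its determinant.
\item At a shrinking point, $U$ and $V$ are multiples of differences between a known cycle and its shifts. This supplies the signs. It also shows that the main solution is nearly a convex combination of that cycle and a shift of it, which settles admissibility.
\end{itemize}

Several ingredients come from earlier work. The symbolic setting, the use of the shifted cycle, the first two relations in (\ref{eq:four}) and the cosine formula (\ref{eq:cos}) are from \cite{SiMe09}. The leading coefficients in Thm.~\ref{th:shrink} are also known \cite{SiMe09,Si17}, and rank-one determinant formulas were applied to these maps in \cite{Si14}. Everything the proof needs is derived below.

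The map and its cycles are set up in \S\ref{sec:FRAME}. In \S\ref{sec:DESCR} we derive the exact formulas, and in \S\ref{sec:SHRINK} we evaluate their coefficients at a shrinking point. The theorem is stated and proved in \S\ref{sec:UNFOLD}, and \S\ref{sec:CONC} contains closing remarks. Appendix \ref{sec:EX} gives the example concerning genericity.

\section{The map and its symbolic dynamics}
\label{sec:FRAME}

For $w \in \mathbb{R}^N$, $N \ge 2$, let $s = e_1^\sT w$ and consider
\begin{equation}
w' = \begin{cases} \mu b + A_\sL w, & s \le 0, \\ \mu b + A_\sR w, & s \ge 0, \end{cases}
\qquad A_\sL = A_\sR + c\, e_1^\sT .
\label{eq:map}
\end{equation}
The relation between the matrices, with $c \in \mathbb{R}^N$, expresses continuity on the switching manifold $s=0$. Let $\varrho^\sT = e_1^\sT {\rm adj}(I-A_\sL)$. A fixed point of the left half-map satisfies $\det(I-A_\sL)\, s = \mu \varrho^\sT b$. So if $\mu \varrho^\sT b \ne 0$, no fixed point lies on the switching manifold.

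Fix integers $2 \le l \le n-1$ and $0<m<n$ with $\gcd(m,n)=1$, and let $d$ be the inverse of $m$ modulo $n$. We give the point visited at time $jd$ the {\em label} $j \in \mathbb{Z}_n$, so that one iteration takes label $j$ to label $j+m$. (Our subscript $j$ is the subscript $jd$ of \cite{SiMe09}.) Capital letters denote sequences $X = (X_j)_{j \in \mathbb{Z}_n}$ of points of $\mathbb{R}^N$, and the matching small letters denote first components, $x_j = e_1^\sT X_j$.

We identify a sequence of $n$ symbols $\sL$, $\sR$ with the set $\cW \subset \mathbb{Z}_n$ of labels at which it reads $\sL$. The rotational sequence $\cS = \cS[l,m,n]$ and the three others we need are
\[
\cS = \{0,\ldots,l-1\}, \quad \check\cS = \{1,\ldots,l-1\}, \quad
\cS' = \{1,\ldots,l\}, \quad \hat\cS = \{0,\ldots,l\}.
\]
A {\em $\cW$-cycle} is a solution of $\cL_\cW X = B$, where $B$ is the constant sequence $\mu b$ and
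\begin{equation}
(\cL_\cW X)_{j+m} = X_{j+m} - \begin{cases} A_\sL X_j, & j \in \cW, \\ A_\sR X_j, & j \notin \cW. \end{cases}
\label{eq:L}
\end{equation}
It is {\em admissible}, and so is an orbit of (\ref{eq:map}), if $x_j \le 0$ for $j \in \cW$ and $x_j \ge 0$ for $j \notin \cW$. Otherwise it is {\em virtual}. At a label with $x_j=0$ the symbol may be changed freely. Block elimination in time order gives
\[
D_\cW := \det \cL_\cW = \det(I - M_\cW),
\]
where $M_\cW$ is the product of the $n$ matrices along the cycle.

Let $T$ be the shift $(TX)_j = X_{j+1}$. The sequences $X$ and $TX$ list the same orbit from different starting points. Since $\cL_\cS T = T \cL_{\cS'}$ and $TB = B$,
\begin{equation}
D_\cS = D_{\cS'}, \qquad
X \text{ is an $\cS$-cycle} \iff T^{-1}X \text{ is an $\cS'$-cycle}.
\label{eq:shift}
\end{equation}

\section{Exact formulas for periodic solutions}
\label{sec:DESCR}

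Suppose $D_{\check\cS} \ne 0$. Let $C^j$ be the sequence equal to $c$ at label $j+m$ and zero elsewhere, and put
\[
Y = \cL_{\check\cS}^{-1} B, \qquad U = \cL_{\check\cS}^{-1} C^0, \qquad
V = \cL_{\check\cS}^{-1} C^l, \qquad \delta = D_\cS / D_{\check\cS}.
\]
Thus $Y$ is the unique $\check\cS$-cycle. Adding a label $j$ to $\cW$ subtracts $x_j C^j$ from $\cL_\cW X$. Hence
\begin{equation}
\begin{aligned}
X \text{ is an $\cS$-cycle} &\iff X = Y + x_0 U, \\
X \text{ is an $\cS'$-cycle} &\iff X = Y + x_l V, \\
X \text{ is an $\hat\cS$-cycle} &\iff X = Y + x_0 U + x_l V.
\end{aligned}
\label{eq:three}
\end{equation}
The operators $\cL_{\check\cS}^{-1}\cL_\cS$ and $\cL_{\check\cS}^{-1}\cL_{\cS'}$ are $X \mapsto X - x_0U$ and $X \mapsto X - x_lV$. Their determinants are $1-u_0$ and $1-v_l$, so by (\ref{eq:shift}),
\begin{equation}
u_0 = v_l = 1-\delta .
\label{eq:diag}
\end{equation}

\begin{lemma}
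\label{le:exact}
Suppose $D_{\check\cS} \ne 0$.
\begin{enumerate}[label=\alph*)]
\item Every $\cS$-cycle $X$ satisfies
\begin{equation}
\delta x_0 = y_0, \qquad \delta x_{l-1} = y_l, \qquad
x_l = y_l + u_l x_0, \qquad x_{-1} = y_0 + v_0 x_{l-1}.
\label{eq:four}
\end{equation}
\item The $\hat\cS$-cycles $Z$ correspond one-to-one to the solutions $(z_0,z_l)$ of
\begin{equation}
y_0 = \delta z_0 - v_0 z_l, \qquad y_l = \delta z_l - u_l z_0 .
\label{eq:two}
\end{equation}
\item We have
\begin{equation}
\delta y_1 = y_0 - v_1 y_l .
\label{eq:key}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:shift}) and (\ref{eq:three}), an $\cS$-cycle has the two expressions
\begin{equation}
X = Y + x_0 U, \qquad T^{-1}X = Y + x_{l-1} V .
\label{eq:twice}
\end{equation}
Taking first components at labels $0$ and $l$, and using (\ref{eq:diag}), gives (a). The same step applied to the last line of (\ref{eq:three}) gives (b).

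If $\delta \ne 0$, an $\cS$-cycle exists. At label $1$ its second expression reads $x_0 = y_1 + v_1x_{l-1}$, and multiplying by $\delta$ gives (\ref{eq:key}). The case $\delta=0$ follows by continuity in $(A_\sR,c)$. Indeed $D_\cS$ is a polynomial in these entries, equal to $1$ when they vanish, so it is nonzero on a dense set.
\end{proof}

\section{Shrinking points}
\label{sec:SHRINK}

\begin{definition}[\cite{SiMe09}]
Suppose $\mu\varrho^\sT b \ne 0$ and $D_{\check\cS} \ne 0$. The map (\ref{eq:map}) is at
\begin{itemize}
\item a {\em non-terminating shrinking point} if $l \le n-2$, $D_{\hat\cS} \ne 0$, and $Y$ is admissible with $y_0 = y_l = 0$;
\item a {\em terminating shrinking point} if $l = n-1$, the left half-map has a unique fixed point $w^*$, its first component $s^*$ is negative, and ${\rm e}^{\pm 2\pi{\rm i}m/n}$ are eigenvalues of $A_\sL$.
\end{itemize}
\end{definition}

In \cite{SiMe09} the condition $y_0=y_l=0$ is phrased equivalently as the singularity of two border-collision matrices. We do not need the equivalence, because the theorem there also assumes (\ref{eq:params}) below, which contains $y_0=y_l=0$. We write $t_j$ for the value of $y_j$ at the shrinking point.

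\begin{lemma}
\label{le:point}
At a shrinking point the following hold.
\begin{enumerate}[label=\alph*)]
\item In the terminating case $t_0=t_l=0$, all other $t_j$ are negative, and $t_1 = t_{l-1} = 4s^*\sin^2(\pi/n)$.
\item In both cases $t_1, t_{l-1} < 0$, and
\begin{equation}
u_j = \frac{t_{j+1}-t_j}{t_1}, \qquad v_j = \frac{t_{j-1}-t_j}{t_{l-1}} .
\label{eq:uv}
\end{equation}
In particular $\delta=0$, $v_1 = -t_1/t_{l-1}$, $u_l = t_{l+1}/t_1$ and $v_0 = t_{-1}/t_{l-1}$.
\item In the non-terminating case $t_{l+1}, t_{-1} > 0$, and so $u_l, v_0 < 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $A_\sL\zeta = {\rm e}^{2\pi{\rm i}m/n}\zeta$ with $\zeta \ne 0$. If $e_1^\sT\zeta$ were zero, then $({\rm e}^{2\pi{\rm i}j/n}\zeta)_j$ would be a null vector of $\cL_{\check\cS}$. So we may take $e_1^\sT\zeta=1$. The points $w^* - s^*\,{\rm Re}({\rm e}^{(2j+1)\pi{\rm i}/n}\zeta)/\cos(\pi/n)$ form a cycle of the left half-map. Their first components vanish at labels $0$ and $n-1$, the only labels outside $\check\cS$. This cycle is therefore $Y$, and
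\begin{equation}
t_j = s^*\left(1 - \frac{\cos((2j+1)\pi/n)}{\cos(\pi/n)}\right).
\label{eq:cos}
\end{equation}
The claims follow, using $\cos 3\theta/\cos\theta = 1-4\sin^2\theta$.

b) Since $t_0=t_l=0$, the sequence $Y$ is both an $\cS$-cycle and an $\cS'$-cycle. By (\ref{eq:shift}), $TY$ is an $\cS$-cycle and $T^{-1}Y$ is an $\cS'$-cycle. Then (\ref{eq:three}) gives
\[
TY = Y + t_1U, \qquad T^{-1}Y = Y + t_{l-1}V .
\]
If $t_1$ or $t_{l-1}$ were zero, $Y$ would be constant, giving a fixed point on the switching manifold. So both are negative, by admissibility, and (\ref{eq:uv}) follows.

c) The $\hat\cS$-cycle is unique, so the system (\ref{eq:two}) is nonsingular. As $\delta=0$, this means $u_lv_0 \ne 0$. Hence $t_{l+1}$ and $t_{-1}$ are nonzero, and they are positive by admissibility.
\end{proof}

\section{Unfolding the shrinking point}
\label{sec:UNFOLD}

Fix $\mu$, and let $A_\sL$, $A_\sR$ and $b$ be $C^k$ functions ($k \ge 2$) of two parameters, with a shrinking point at $(\eta,\nu)=(0,0)$. As in \cite{SiMe09}, the parameters are chosen so that
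\begin{equation}
y_0 = \eta\,(1+o(1)), \qquad y_l = \nu\,(1+o(1)).
\label{eq:params}
\end{equation}
Here $o(1)$ denotes a quantity that tends to zero as $(\eta,\nu) \to (0,0)$. We also need the remaining points of $Y$ to be off the switching manifold:
\begin{equation}
t_j \ne 0 \quad \text{for } 2 \le j \le l-2 \text{ and for } l+2 \le j \le n-2 .
\tag{G}
\end{equation}
By Lem.~\ref{le:point}a this is automatic in the terminating case. In the non-terminating case it is used tacitly in the proof in \cite{SiMe09}, and it is part of the definition of a shrinking point in \cite{Si17}. Without it the theorem is false, see Appendix \ref{sec:EX}.

Two cycles undergo a {\em border-collision fold} on a curve if they form a single orbit there, with a point on the switching manifold, and are distinct and admissible on one side of the curve and both virtual on the other.

\begin{theorem}
\label{th:shrink}
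Suppose (\ref{eq:map}) has a shrinking point at $\eta=\nu=0$, and that (\ref{eq:params}) and {\rm (G)} hold. Then the following are true for small $\eta$ and $\nu$.
\begin{enumerate}[label=\alph*)]
\item $\det(I-M_\cS) = k_1\eta + k_2\nu + O(\eta^2+\nu^2)$, where $k_1 = D_{\check\cS}(0,0)/t_1$ and $k_2 = D_{\check\cS}(0,0)/t_{l-1}$.
\item The $\check\cS$-cycle is admissible exactly on $\Psi_1 = \{\eta \ge 0,\ \nu \ge 0\}$.
\item In the non-terminating case there are $C^k$ functions
\[
g_1(\nu) = -\frac{t_1}{t_{l-1}t_{l+1}}\,\nu^2 + o(\nu^2), \qquad
g_2(\eta) = -\frac{t_{l-1}}{t_1t_{-1}}\,\eta^2 + o(\eta^2),
\]
such that the $\hat\cS$-cycle is admissible exactly on $\Psi_2 = \{\eta \le g_1(\nu),\ \nu \le g_2(\eta)\}$. In particular $g_i(0)=g_i'(0)=0$ and $g_i''(0)<0$ for $i=1,2$.
\item An admissible $\cS$-cycle exists exactly on $\Psi_1 \cup \Psi_2$, or exactly on $\Psi_1$ in the terminating case. It is unique except at the origin.
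\item Away from the origin, the $\cS$- and $\check\cS$-cycles undergo border-collision folds on the two boundaries of $\Psi_1$. In the non-terminating case the $\cS$- and $\hat\cS$-cycles do so on the two boundaries of $\Psi_2$.
\end{enumerate}
\end{theorem}

This contains Theorem 9 of \cite{SiMe09}, whose hypothesis $k_1,k_2 \ne 0$ is here a consequence of (a). Table \ref{tb:folds} lists the four folds.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
boundary & point on the switching manifold & collision \\ \hline
$\eta=0$, $\nu>0$ & $X_0$ & $X=Y$ \\
$\nu=0$, $\eta>0$ & $X_{l-1}$ & $X=TY$ \\
$\eta=g_1(\nu)$, $\nu<0$ & $X_l$ & $X=Z$ \\
$\nu=g_2(\eta)$, $\eta<0$ & $X_{-1}$ & $X=TZ$
\end{tabular}
\caption{The tongue boundaries. Here $X$, $Y$ and $Z$ are the $\cS$-, $\check\cS$- and $\hat\cS$-cycles.}
\label{tb:folds}
\end{table}

\begin{proof}[Proof of Thm.~\ref{th:shrink}]
Near the origin $Y$, $U$, $V$ and $\delta$ are $C^k$. By Lem.~\ref{le:point} and (G), $t_j<0$ for $1 \le j \le l-1$ and $t_j>0$ for $l+1 \le j \le n-1$.

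\medskip\noindent a) By (\ref{eq:key}) and Lem.~\ref{le:point}b,
\begin{equation}
\delta = \kappa_1y_0 + \kappa_2y_l, \qquad
\kappa_1 = \frac{1}{y_1} = \frac{1}{t_1}+o(1), \qquad
\kappa_2 = -\frac{v_1}{y_1} = \frac{1}{t_{l-1}}+o(1).
\label{eq:delta}
\end{equation}
Multiplying by $D_{\check\cS}$ gives the linear part of $D_\cS$. Note that $\kappa_1,\kappa_2<0$.

\medskip\noindent b) The signs of the nonzero $t_j$ persist, so $Y$ is admissible if and only if $y_0,y_l \ge 0$.

\medskip\noindent c) The $\hat\cS$-cycle $Z$ is continuous and equals $Y$ at the origin, so it is admissible if and only if $z_0,z_l \le 0$. Solving (\ref{eq:two}) gives
\begin{equation}
-Ez_l = \delta y_l + u_ly_0, \qquad -Ez_0 = \delta y_0 + v_0y_l, \qquad E = u_lv_0-\delta^2 > 0 .
\label{eq:z}
\end{equation}
The $C^k$ function $\delta y_l + u_ly_0$ vanishes at the origin, where its gradient is $(t_{l+1}/t_1,\,0)$ and $t_{l+1}/t_1<0$. By the implicit function theorem, $z_l \le 0$ if and only if $\eta \le g_1(\nu)$, for a $C^k$ function with $g_1(0)=g_1'(0)=0$. On the curve $\eta=g_1(\nu)$ we have $\delta = \nu/t_{l-1}+o(\nu)$, so $u_ly_0=-\delta y_l$ gives the stated expansion of $g_1$. In the same way $\delta y_0+v_0y_l$ has gradient $(0,\,t_{-1}/t_{l-1})$ and yields $g_2$. Since $g_1,g_2 \le 0$, the set $\Psi_2$ lies in the closed third quadrant.

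\medskip\noindent d) At the origin, $Y$ is an admissible $\cS$-cycle. In general, by (\ref{eq:four}), an admissible $\cS$-cycle requires $y_0y_l = \delta^2x_0x_{l-1} \ge 0$. So we may suppose that $(\eta,\nu) \ne (0,0)$ lies in the closed first or third quadrant.

By (\ref{eq:delta}), $\delta<0$ in the first quadrant and $\delta>0$ in the third. Thus there is a unique $\cS$-cycle $X$, and $x_0=y_0/\delta$ and $x_{l-1}=y_l/\delta$ are both $\le 0$. Also by (\ref{eq:delta}), the number $\tau = x_0/y_1 = \kappa_1y_0/\delta$ lies in $[0,1]$. Then (\ref{eq:twice}) and (\ref{eq:uv}) give
\[
x_j = y_j + \tau y_1u_j = (1-\tau)\,t_j + \tau\,t_{j+1} + o(1).
\]
For $j \ne -1,0,l-1,l$, the numbers $t_j$ and $t_{j+1}$ have the same strict sign, namely the one required of $x_j$. Therefore
\[
X \text{ is admissible} \iff x_l \ge 0 \text{ and } x_{-1} \ge 0 .
\]

Suppose the shrinking point is non-terminating. In the first quadrant both inequalities follow from (\ref{eq:four}), because $u_l,v_0<0$. In the third quadrant, (\ref{eq:four}) and (\ref{eq:z}) give $\delta x_l=-Ez_l$ and $\delta x_{-1}=-Ez_0$ with $\delta>0$. So there the inequalities hold exactly on $\Psi_2$.

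Suppose the shrinking point is terminating, so that $l$ and $-1$ are the same label. The fixed point $w^*$ persists for small $(\eta,\nu)$, and as a constant sequence it is an $\hat\cS$-cycle. Hence (\ref{eq:two}) gives $u_l = \delta - y_l/s^*$, and (\ref{eq:four}) becomes
\[
x_l = y_0 + y_l - \frac{y_0y_l}{\delta s^*}.
\]
By Lem.~\ref{le:point}a, both $\kappa_1s^*$ and $\kappa_2s^*$ tend to $1/(4\sin^2(\pi/n)) \ge \frac13$, so $|\delta s^*| > \frac14|y_0+y_l|$. Since $0 \le y_0y_l \le \frac14(y_0+y_l)^2$, it follows that $x_l$ has the sign of $y_0+y_l$. Thus $X$ is admissible in the first quadrant and virtual in the third.

\medskip\noindent e) Near a boundary point other than the origin, $\delta \ne 0$. By (\ref{eq:four}) and (\ref{eq:twice}), $X=Y$ when $y_0=0$, and $X=TY$ when $y_l=0$. When $z_l=0$, the sequence $Z$ is an $\cS$-cycle, so $X=Z$. When $z_0=0$ it is an $\cS'$-cycle, so $X=TZ$. This verifies Table \ref{tb:folds}.

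The regions $\Psi_1$ and $\Psi_2$ meet only at the origin. So by (b)--(d), the two colliding cycles are admissible just inside each boundary and virtual just outside it. Inside they are distinct, since $Y$, $X$ and $Z$ have respectively $l-1$, $l$ and $l+1$ points with $s<0$.
\end{proof}

\section{Discussion}
\label{sec:CONC}

Near a shrinking point the $\cS$-cycle solves a nearly singular system, and it has no limit at the origin. The proof avoids expanding it, because the singular behavior is carried by the single number $\tau$, which (\ref{eq:delta}) confines to $[0,1]$. The limiting cycles $(1-\tau)Y+\tau\,TY$ trace out the invariant polygon of \cite{SiMe09}, although no property of that polygon was needed. Rotational structure entered through the fact that $\cS'$ is a shift of $\cS$.

The determinant signs that govern relative stability \cite{DiFe99} can be read from the same formulas. The operator $\cL_{\check\cS}^{-1}\cL_{\hat\cS}$ is $X \mapsto X-x_0U-x_lV$, so $D_{\hat\cS}/D_{\check\cS} = \delta^2-u_lv_0 = -E$. At a non-terminating shrinking point this recovers the inequality $D_{\check\cS}D_{\hat\cS}<0$ of \cite{SiMe09,Si17}. Away from the origin, the sign of $\delta$ then gives $D_\cS D_{\check\cS}<0$ on $\Psi_1$ and $D_\cS D_{\hat\cS}<0$ on $\Psi_2$.

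\appendix

\section{Condition (G) cannot be removed}
\label{sec:EX}

This example is not used in the proof. Take $N=5$, $\mu=1$ and $b=e_1$. Let $A_\sL$ have ones on the superdiagonal and zeros elsewhere, so that $\varrho^\sT b=1$, and let $c=(c_1,2,c_3,2,c_5)^\sT$. Take $(l,m,n)=(4,1,6)$. A $\cW$-cycle is determined by its first components, which satisfy
\[
x_j = 1-\sum_{i=1}^5 c_i\,r_{j-i}, \qquad
r_j = \begin{cases} 0, & j \in \cW, \\ x_j, & j \notin \cW. \end{cases}
\]
For $\hat\cS=\{0,\ldots,4\}$ this forces $x_5=1$ and has a unique solution, so $D_{\hat\cS} \ne 0$. For $\check\cS=\{1,2,3\}$ it reads
\begin{align*}
y_4 &= 1-c_5y_5-2y_0, & y_1 &= 1-c_3y_4-2y_5-c_1y_0, \\
y_5 &= 1-c_1y_4-c_5y_0, & y_2 &= 1-2y_4-c_3y_5-2y_0, \\
y_0 &= 1-2y_4-c_1y_5, & y_3 &= 1-c_5y_4-2y_5-c_3y_0 .
\end{align*}
At $c_1=c_3=c_5=1$ the three equations on the left have determinant $-1$, so $D_{\check\cS} \ne 0$. The solution is $(t_0,\ldots,t_5)=(0,-1,0,-1,0,1)$. This is a non-terminating shrinking point with $t_2=0$.

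Now let $h(\eta,\nu)$ be the root near $1$ of $h^2=h-\nu(1-\eta-2\nu)-\eta(1-2\eta-\nu)$, and set
\[
c_1=\frac{1-\eta-2\nu}{h}, \qquad c_3=\frac{1-3\eta-3\nu}{h}, \qquad c_5=\frac{1-2\eta-\nu}{h}.
\]
Substitution shows that $y_0=\eta$, $y_4=\nu$, $y_5=h$ and $y_2=\eta+\nu$. The family is analytic and satisfies (\ref{eq:params}). Also $k_1,k_2 \ne 0$, since the proof of Thm.~\ref{th:shrink}a does not use (G). However, $2 \in \check\cS$ and $y_2>0$ on $\Psi_1\setminus\{(0,0)\}$, so the $\check\cS$-cycle is virtual there.

\end{document}
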